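\documentclass[aps,pre,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Optimal uniform threshold for the recurrence networks of chaotic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest recurrence threshold that makes the $\epsilon$-recurrence network of every Bernoulli time series almost connected, in the limit of large embedding dimension $M$. The series is first converted to a uniform deviate, and the number of nodes $N$ satisfies $(\ln N)/M\to R$. We prove that any threshold exceeding $\epsilon_*=\sqrt{MD_*(R)}$ by a fixed factor produces a cluster containing all but $o(N)$ nodes, for every such system and every time delay. The function $D_*$ is given by a one-dimensional variational problem, and $\epsilon_*$ lies asymptotically between $\sqrt{M/2\pi e}\,N^{-1/M}$ and $\sqrt{M/6}\,N^{-1/M}$. The result is optimal: below $\epsilon_*$ there are piecewise linear chaotic maps for which almost all nodes are isolated. The Bernoulli class includes the Lorenz flow, the cat map and the fully chaotic logistic map, with or without observational noise. As applications, we find the exact threshold of white noise, show that it differs from that of chaos, and give a rule for locating the threshold of an individual series from its degrees. The scope and limitations of these asymptotic results are discussed.
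\end{abstract}

\maketitle

\section{INTRODUCTION}

Complex networks offer a way of describing the geometry of a dynamical system from a single measured signal. In a recurrence network (RN) \cite{mar,don}, the nodes are the delay vectors of the signal, and two nodes are linked when their distance is at most a threshold $\epsilon$. Global measures, such as the characteristic path length, describe the attractor only if most nodes belong to one cluster. Local detail, on the other hand, is lost when $\epsilon$ is large. One therefore looks for the smallest threshold at which the network holds together.

Several selection rules are in use. Donges et al.\ \cite{dong} proposed the percolation threshold and estimated it from an empirical law for random geometric graphs. Eroglu et al.\ \cite{ero} took the value at which the network becomes connected. Kraemer et al.\ \cite{kra} studied the distances in high embedding dimension and recommended a fixed quantile of their distribution. All these rules give a value that must be computed anew for each series.

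Jacob et al.\ \cite{jac} proposed a uniform alternative. After transforming the series to a uniform deviate, they found numerically that the values $\epsilon_c=0.06$, $0.10$, $0.14$ and $0.18$, for $M=2,3,4$ and $5$, leave nearly all nodes in one cluster. This held for white noise and for several standard attractors with $2000\le N\le10000$. They also argued from the diagonal of the unit cube that $\epsilon_c\propto\sqrt M$ at larger $M$, and noted that their choice is not a rigorous result.

Two questions arise from this proposal. Can a system-independent threshold be proved to work, and how small can it be? The rigorous results on geometric graphs that we know of do not answer them. They concern independent points, either in a fixed dimension \cite{pen} or on spheres of growing dimension \cite{dav,hu}. Delay vectors overlap, are deterministically related, and usually have a singular distribution that is not known. Here we answer both questions for the class of Bernoulli signals as $M\to\infty$. This establishes the $\sqrt M$ law at fixed $(\ln N)/M$ and gives its optimal coefficient.

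In \S II we describe the network and the class of signals. The threshold and the main theorem are stated in \S III, and the theorem is proved in \S IV. Two applications are given in \S V, and \S VI discusses the limitations.

\section{CONSTRUCTION OF THE RECURRENCE NETWORK}

We use the construction of Ref.~\cite{jac}. The data are $s(1),\dots,s(N_T)$, where $N_T=N+(M-1)\tau$ and $\tau$ is the delay. The uniform deviate is $\hat u(t)=\#\{t':s(t')\le s(t)\}/N_T$, and the nodes are
\begin{equation}
x_i=[\hat u(i),\hat u(i+\tau),\dots,\hat u(i+(M-1)\tau)],\qquad 1\le i\le N .
\end{equation}
Distinct nodes are linked if $|x_i-x_j|\le\epsilon$ in the Euclidean norm. We write $S(\epsilon)$ for the fraction of nodes in the largest cluster, and $d(y,z)=|y-z|/\sqrt M$ for the normalized distance. Limits are taken as $M\to\infty$ and $N=N(M)\to\infty$, with the signal and $\tau$ fixed. ``With high probability'' (whp) means with probability tending to one.

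We call $s$ a \emph{Bernoulli signal} if $s(0)$ has a continuous distribution function $F$ and
\begin{equation}
s(t)=\phi(\dots,\xi(t-1),\xi(t),\xi(t+1),\dots),
\end{equation}
where $\phi$ is measurable and the $\xi(t)$ are independent and identically distributed. The variables $\xi(t)$ need not represent physical noise. If a dynamical system, or its natural extension, is isomorphic to a Bernoulli shift, then every observable with a continuous distribution gives such a signal in the stationary state.

Examples are the Lorenz flow sampled at a fixed time step \cite{lmp}, the H\'enon map at Benedicks--Carleson parameters \cite{by}, the cat map \cite{kat} and the fully chaotic logistic map, each with its physical measure. Adding independent white noise preserves the class. We assume nothing about smoothness, dimension or the rate of mixing.

Put $u(t)=F(s(t))$, which is uniform on $[0,1]$, and let $U_i$ be the delay vectors of $u$. The Glivenko--Cantelli theorem for ergodic sequences gives
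\begin{equation}
\max_i d(x_i,U_i)\to0\quad\text{almost surely.}\label{gc}
\end{equation}
We also need an approximation with finite memory.

\begin{lemma}\label{approx}
For every $\kappa>0$ there are an integer $r$ and a signal $v(t)=\psi(\xi(t-r),\dots,\xi(t+r))$, uniform on $[0,1]$, with $\E[u(0)-v(0)]^2\le\kappa$. Its delay vectors $V_i$ satisfy $\E\,d(U_i,V_i)^2\le\kappa$ for all $i$ and $M$.
\end{lemma}

\begin{proof}
The conditional expectation $\bar u$ of $u(0)$ given $\xi(-r),\dots,\xi(r)$ tends to $u(0)$ in $L^2$ as $r\to\infty$. Enlarge each $\xi(t)$ by an independent uniform variable. Let $v(0)$ be the probability transform of $\bar u$, with the extra variable used to break atoms. Then $(\bar u,v(0))$ is the monotone coupling of the law of $\bar u$ with the uniform law, which minimizes the mean square distance. Since $(\bar u,u(0))$ is another such coupling, $\|u(0)-v(0)\|_2\le2\|u(0)-\bar u\|_2$.
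\end{proof}

\section{CHOICE OF THE THRESHOLD}

Let $H(\pi|\nu)$ denote relative entropy, in natural units. For a probability measure $P$ on $[0,1]^\ell$ and $D>0$, define
\begin{equation}
I_P(D)=\frac1\ell\inf\Big\{H(\pi|P\otimes P):\ \pi\text{ has both marginals }P,\ \int|y-z|^2d\pi\le\ell D\Big\}.
\end{equation}
This function is convex and nonincreasing. It is finite, since the two points can be drawn independently inside a common cell of a fine partition. Hence it is continuous.

We write $I(D)$ when $\ell=1$ and $P$ is uniform. Thus $I(D)$ is the least mutual information between two uniform variables whose mean square difference is at most $D$. The minimizers are the minimum information copulas of Ref.~\cite{mb}, and the same optimization occurs in output-constrained source coding \cite{sly}.

Independent uniform variables have mean square difference $1/6$. So $I(D)=0$ for $D\ge1/6$, and Pinsker's inequality gives $I(D)>0$ for $D<1/6$. Also $I(D)\to\infty$ as $D\to0$, by Eq.~(\ref{bounds}) below. By convexity, $I$ is strictly decreasing on $(0,1/6]$, and we denote its inverse by $D_*(R)$.

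\begin{theorem}\label{main}
Let $D>0$ and $\epsilon=\sqrt{MD}$.

(a) If $\liminf(\ln N)/M>I(D)$, then $S(\epsilon)\to1$ in probability, for every Bernoulli signal and every delay $\tau$.

(b) If $\limsup(\ln N)/M<I(D)$, there is a piecewise linear map $T$ of $[0,1]$, preserving Lebesgue measure, with the following property. Its orbit from a uniformly distributed initial point is a Bernoulli signal, and for $\tau=1$ the fraction of isolated nodes tends to $1$ in probability.
\end{theorem}

When $(\ln N)/M\to R\in(0,\infty)$, the optimal uniform threshold is therefore
\begin{equation}
\epsilon_*=\sqrt{M\,D_*(R)}.\label{eps}
\end{equation}

We next estimate $D_*$. For $0<R<\infty$,
\begin{equation}
\frac{e^{-2R}}{2\pi e}\le D_*(R)\le\frac16-\frac1\pi\arcsin\frac{\sqrt{1-e^{-2R}}}2<\frac{e^{-2R}}6 .\label{bounds}
\end{equation}
For the first inequality, let $Y,Z$ be uniform with $\E(Y-Z)^2\le D$. Their mutual information is minus the conditional differential entropy of $Z$ given $Y$. By the Gaussian entropy bound, it is at least $-\frac12\ln(2\pi eD)$.

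For the second, use the Gaussian copula with parameter $c\in(0,1)$. It has information $-\frac12\ln(1-c^2)$ and correlation $(6/\pi)\arcsin(c/2)$, and we put $c^2=1-e^{-2R}$. The last inequality holds because $\arcsin(c/2)-\pi c^2/6$ is strictly concave on $[0,1]$ and vanishes at both ends.

It follows that the closed formula
\begin{equation}
\epsilon=\sqrt{M/6}\;N^{-1/M}\label{simple}
\end{equation}
always suffices in this limit. It exceeds the optimum by a factor of at most $\sqrt{\pi e/3}<1.69$.

The lower bound in Eq.~(\ref{bounds}) is asymptotically exact as $R\to\infty$. To see this, let $G$ be standard normal and obtain $Z$ by reflecting $W=Y+\sqrt D\,G$ into $[0,1]$. Then $Z$ is uniform and $|Z-Y|\le\sqrt D|G|$. Since $Z$ and $\lfloor W\rfloor$ determine $W$, the information is at most $-\frac12\ln(2\pi eD)$ plus the entropy of $\lfloor W\rfloor$. This entropy tends to zero with $D$, because $\E|\lfloor W\rfloor|\le\sqrt D$.

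We now explain why a uniform threshold exists. We use the following standard fact on entropic transport (see, for example, Ref.~\cite{fey}). For every $P$ on $[0,1]^\ell$ and $\beta\ge0$, there is a positive continuous function $A$ on the cube such that
\begin{equation}
A(y)\int e^{-\beta|y-z|^2}A(z)\,P(dz)=1\quad\text{for all }y .\label{schr}
\end{equation}
Let $\pi_\beta$ be the coupling with density $A(y)A(z)e^{-\beta|y-z|^2}$ relative to $P\otimes P$, and put $\Lambda_P(\beta)=2\int\ln A\,dP$. Every coupling $\pi$ satisfies
\[
H(\pi|P\otimes P)+\beta\int|y-z|^2d\pi=H(\pi|\pi_\beta)+\Lambda_P(\beta).
\]
Hence $\inf_D[I_P(D)+\beta D]=\Lambda_P(\beta)/\ell$. The convex function $I_P$ has a supporting line at every $D>0$, so
\begin{equation}
I_P(D)=\max_{\beta\ge0}\big[\Lambda_P(\beta)/\ell-\beta D\big].\label{dual}
\end{equation}
For the uniform law on $[0,1]$ we write $a$ and $\Lambda$ in place of $A$ and $\Lambda_P$. Equations (\ref{schr}) and (\ref{dual}) reduce the evaluation of $\epsilon_*$ to an integral equation in one variable.

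\begin{lemma}\label{extremal}
If all one-dimensional marginals of $P$ are uniform on $[0,1]$, then $I_P(D)\le I(D)$.
\end{lemma}

\begin{proof}
Fix $\beta$ and put $a_\ell(y)=\prod_k a(y_k)$. The form
\[
\langle\mu,\nu\rangle=\iint e^{-\beta|y-z|^2}\mu(dy)\nu(dz)
\]
on signed measures is positive semidefinite. Take $\mu=A\,dP$ and $\nu=a_\ell(z)\,dz$. Equation (\ref{schr}) gives $\langle\mu,\mu\rangle=\langle\nu,\nu\rangle=1$ and $\langle\mu,\nu\rangle=\int(A/a_\ell)\,dP$. By the Cauchy--Schwarz inequality, the last integral is at most $1$. Jensen's inequality now yields
\[
\int\ln A\,dP\le\int\ln a_\ell\,dP=\ell\int_0^1\ln a(y)\,dy ,
\]
where the equality uses the uniform marginals. Thus $\Lambda_P\le\ell\Lambda$, and Eq.~(\ref{dual}) completes the proof.
\end{proof}

This use of positive definiteness follows the positivity of Sinkhorn divergences proved by Feydy et al.\ \cite{fey}. The lemma identifies the role of the uniform deviate transformation. Once the marginal is fixed, no temporal dependence can make this matching problem harder than it is for independent values.

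\section{CLUSTERS OF THE RECURRENCE NETWORK}

We first show that a giant cluster forms whenever a small set of nodes lies close to a positive fraction of all nodes. We then find such a set, and finally construct the maps of Theorem~\ref{main}(b).

We use two standard inequalities \cite{blm}. Suppose a function of independent variables changes by at most $c_j$ when the $j$th variable is altered. Then its variance is at most $\sum c_j^2$. Moreover, it exceeds its mean by $\lambda$ with probability at most $\exp(-2\lambda^2/\sum c_j^2)$ (McDiarmid's inequality).

\subsection{Merging of clusters}

The next lemma is related to the blowing-up property of Bernoulli processes \cite{ms}. It holds simultaneously for all small sets $L$, so $L$ may be chosen after seeing the data.

\begin{lemma}\label{conc}
Let $n=n(M)\ge1$ satisfy $nM/N\to0$, and let $\eta>0$. Whp, for every nonempty $L\subset[0,1]^M$ with at most $n$ points, there is a number $m(L)$ such that
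\begin{equation}
\#\{i:|d(x_i,L)-m(L)|>\eta\}\le\eta N .\label{shell}
\end{equation}
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{approx} and put $w=2r+1$. For fixed $L$, let $f(y)=d(y,L)^2$ and $\bar f=\E f(V_1)$. Altering one coordinate of $y$ within $[0,1]$ changes $f$ by at most $1/M$. The vector $V_1$ depends on at most $wM$ of the variables $\xi(t)$, each of which affects at most $w$ coordinates. Therefore $\operatorname{Var}f(V_1)\le w^3/M$, and
\[
G_L=\frac1N\sum_i|f(V_i)-\bar f|
\]
has mean at most $(w^3/M)^{1/2}$.

Each value $v(t)$ enters at most $M$ delay vectors. So altering one $\xi(t)$ changes $G_L$ by at most $w/N$. For large $M$, at most $2N$ of these variables are involved. Thus, for fixed $\lambda>0$ and large $M$, uniformly in $L$,
\[
\Pr(G_L>2\lambda)\le\exp(-\lambda^2N/w^2).
\]
For fixed $q$, the grid $\{0,1/q,\dots,1\}^M$ has at most $(q+1)^{Mn}=e^{o(N)}$ nonempty subsets with at most $n$ points. Whp, $G_L\le2\lambda$ for all of them. For these sets put $m(L)=\bar f^{1/2}$. The inequality $|\sqrt y-\sqrt z|\le|y-z|^{1/2}$ shows that the average of $|d(V_i,L)-m(L)|$ is at most $\sqrt{2\lambda}$.

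Rounding an arbitrary $L$ to the grid changes distances by at most $1/q$, and we give $L$ the value $m$ of its rounded version. By Markov's inequality and Eq.~(\ref{gc}), the average of $d(x_i,V_i)$ is at most $2\kappa^{1/4}$ with probability at least $1-\kappa^{1/4}-o(1)$. With this probability, all $L$ satisfy
\[
\frac1N\sum_i|d(x_i,L)-m(L)|\le\sqrt{2\lambda}+\frac1q+2\kappa^{1/4}.
\]
The right side is below $\eta^2$ when $\lambda$, $1/q$ and $\kappa$ are small, and this implies Eq.~(\ref{shell}). Since $\kappa$ can be arbitrarily small, the probability tends to one.
\end{proof}

We now split the clusters into two groups, as in the percolation argument of Ref.~\cite{aks}. Lemma~\ref{conc} replaces the independent extra edges used there.

\begin{lemma}\label{merge}
Let $nM/N\to0$ and $0<\eta<1/4$. Whp, the following holds for every $\rho\ge0$ and every set $L$ of at most $n$ nodes. If more than $3\eta N$ nodes satisfy $d(x_i,L)\le\rho$, then $S\big((\rho+2\eta)\sqrt M\big)\ge1-\eta$.
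\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{conc}, and consider the network at threshold $(\rho+2\eta)\sqrt M$. Call $L'\subset L$ \emph{heavy} if more than $\eta N$ nodes lie within distance $\rho$ of it. At least one of these nodes is not exceptional in Eq.~(\ref{shell}), so $m(L')\le\rho+\eta$. Consequently at least $(1-\eta)N$ nodes lie within $\rho+2\eta$ of $L'$. All of them belong to clusters that meet $L'$.

Partition $L$ into $L_1,L_2,\dots$ according to clusters. If some $L_j$ is heavy, we are done. Otherwise take the first $j$ for which $L'=L_1\cup\dots\cup L_j$ is heavy. At most $2\eta N$ nodes lie within $\rho$ of $L'$, so $L\setminus L'$ is heavy too. We obtain two disjoint families of clusters, each with at least $(1-\eta)N>N/2$ nodes. This is impossible.
\end{proof}

\subsection{Size of the largest cluster}

The required small set is an initial segment of the series. The proof adapts the soft covering method of information theory \cite{cuff} to dependent vectors.

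\begin{lemma}\label{cover}
Let $R>I(D)$ and $n=\lceil e^{RM}\rceil$, and suppose $nM/N\to0$. For every $\eta>0$, the fraction of nodes with $d(x_i,\{x_1,\dots,x_n\})>\sqrt D+\eta$ tends to zero in probability.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{approx}, and let $P$ be the law of $V_1$. Choose $\gamma>0$ with $I(D)+2\gamma<R$ and $\sqrt{D+2\gamma}\le\sqrt D+\eta/4$.

Divide the $M$ coordinates into blocks of length $\ell$, separated by gaps of length $2r$. Here $\ell$ is fixed and $2r/(\ell+2r)<\gamma$. The blocks are independent, and their common law $Q$ has uniform marginals. By Lemma~\ref{extremal}, $Q$ has a coupling with itself whose relative entropy is at most $\ell[I(D)+\gamma]$ and whose mean square distance is at most $\ell D$. Let $p$ be its density relative to $Q\otimes Q$, and let $K(y,z)$ be the product of $p$ over all complete blocks.

The measure $K\,d(P\otimes P)$ has both marginals $P$. Under it, the pairs of blocks are independent and identically distributed. By the law of large numbers, it gives probability $1-o(1)$ to the set where
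\begin{equation}
K(y,z)\le e^{M[I(D)+2\gamma]}\quad\text{and}\quad d(y,z)^2\le D+2\gamma .\label{trunc}
\end{equation}
Let $k$ equal $K$ on this set and zero elsewhere. The integral of $k$ against $P$ in either argument is at most $1$ almost everywhere, and its double integral tends to $1$.

For large $M$, groups of vectors $V_i$ whose indices are separated by at least $b=2\tau M$ are independent. Put $B=\{n+b,\dots,N\}$, so that $|B|/N\to1$. For $i\in B$ and $j\le n$, define
\[
\Sigma_i=\frac1n\sum_{j'\le n}k(V_i,V_{j'}),\qquad \Sigma'_j=\frac1{|B|}\sum_{i'\in B}k(V_{i'},V_j).
\]
Given $V_i$, the mean of $\Sigma_i$ is $\int k(V_i,z)P(dz)$, which tends to $1$ in $L^1$. Each term of $\Sigma_i$ is correlated with at most $2b$ terms. The conditional variance is therefore at most $2b\,e^{M[I(D)+2\gamma]}/n\to0$. The same argument applies to $\Sigma'_j$, because $|B|\ge n$. Thus, uniformly in $i$ and $j$,
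\begin{equation}
\E|\Sigma_i-1|\to0,\qquad\E|\Sigma'_j-1|\to0 .\label{rows}
\end{equation}

Call an index $j$ \emph{bad} if $d(U_j,V_j)>\eta/4$, and \emph{good} otherwise. Each index is bad with probability at most $16\kappa/\eta^2$. Call $i\in B$ \emph{unmatched} if $k(V_i,V_j)=0$ for all good $j\le n$. For such an $i$,
\[
1\le|\Sigma_i-1|+\frac1n\sum_{j\le n,\ j\text{ bad}}k(V_i,V_j).
\]
Averaging over $B$, the fraction of unmatched indices is at most
\[
\frac1{|B|}\sum_{i\in B}|\Sigma_i-1|+\frac1n\sum_{j\le n}\big(\mathbf 1_{\{j\text{ bad}\}}+|\Sigma'_j-1|\big).
\]
By Eq.~(\ref{rows}), its expectation is at most $16\kappa/\eta^2+o(1)$. No independence between bad indices and the vectors $V_i$ is needed here.

If $i\in B$ is good and matched, Eq.~(\ref{trunc}) gives some $j\le n$ with $d(U_i,U_j)\le\sqrt D+3\eta/4$. By Eq.~(\ref{gc}), the fraction in the statement has expectation at most $32\kappa/\eta^2+o(1)$. This fraction does not depend on $\kappa$, which is arbitrary.
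\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By continuity, choose $D'<D$ and $R$ with $I(D')<R<\liminf(\ln N)/M$. Then $n=\lceil e^{RM}\rceil$ satisfies $nM/N\to0$. Let $\eta<1/4$ be so small that $\sqrt{D'}+3\eta\le\sqrt D$. By Lemma~\ref{cover}, whp more than $3N/4$ nodes lie within $\rho=\sqrt{D'}+\eta$ of the first $n$ nodes. Lemma~\ref{merge} gives $S(\sqrt{MD})\ge1-\eta$ whp. Finally, $\eta$ can be arbitrarily small.
\end{proof}

\subsection{Isolated nodes}

White noise does not attain $\epsilon_*$, as we shall see in \S V. Its rare vectors lying closer to the centre of the cube act as hubs. To prove optimality, we construct a signal that is nearly as random but has no such vectors.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The hypothesis forces $D<1/6$. Choose $D'\in(D,1/6)$ with $\limsup(\ln N)/M<I(D')$. Choose $\beta$ with $I(D')=\Lambda(\beta)-\beta D'$, and let $a$ be the corresponding solution of Eq.~(\ref{schr}). Put $\lambda=(1/6-D')/2$, and take $\gamma>0$ with
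\[
\gamma<\lambda^2/4,\qquad\limsup(\ln N)/M<I(D')-4\gamma .
\]
Our symbols are the midpoints of the $q$ equal cells of $[0,1]$. Take $q$ so large that $\sqrt D+2/q\le\sqrt{D'}$, that $1/(6q^2)\le\lambda$, and that the sums over symbols satisfy
\begin{equation}
\frac1q\sum_c\ln a(c)\ge\frac{\Lambda(\beta)-\gamma}2,\qquad\frac1{q^2}\sum_{c,c'}a(c)a(c')e^{-\beta(c-c')^2}\le e^\gamma .\label{riem}
\end{equation}
This is possible because the two Riemann sums tend to $\Lambda(\beta)/2$ and $1$.

Let $m$ be a large multiple of $q$. A \emph{word} is a uniformly random arrangement of $m/q$ copies of each symbol, followed with probability $1/2$ by one extra uniform symbol. Let $z(t)$ be the stationary concatenation of independent words. The current word and the position within it form a finite irreducible Markov chain. It is aperiodic, since both lengths $m$ and $m+1$ occur. By symmetry, $z(t)$ is uniform on the symbols.

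To obtain $T$, give each state an interval whose length is its stationary probability, placed inside the cell of its symbol. Subdivide this interval according to the transition probabilities, and map each piece affinely onto the interval of the next state. The map preserves Lebesgue measure, and its itinerary is the chain. Its slope is $1$ inside a word and at least $2$ at the end of a word, so the itinerary determines the point. A mixing finite Markov chain is isomorphic to a Bernoulli shift \cite{fo}. Hence the orbit $s(t)$ is a Bernoulli signal, with $u(t)=s(t)$ and $|s(t)-z(t)|\le1/(2q)$.

Let $Z_i$ be the delay vectors of $z$. By Eq.~(\ref{gc}), whp every link of the RN satisfies $d(Z_i,Z_j)^2\le D'$. For $m$ large, and then all large $M$, these vectors have two properties.

(i) Every possible value $y$ of $Z_i$ satisfies $\prod_ka(y_k)\ge e^{M[\Lambda(\beta)/2-\gamma]}$. Indeed, the frequency of each symbol in $y$ is $1/q+O(1/m+m/M)$, and Eq.~(\ref{riem}) applies.

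(ii) For any $i$ and $j$, the joint law of the symbols at the times used by $Z_i$ or $Z_j$ is at most $e^{\gamma M}$ times the law of independent uniform symbols. To check this, condition on the word boundaries. There are at least $q^m/(m+1)^q$ balanced arrangements. So the law of a word, and of any part of it, is at most $(m+1)^q$ times the uniform law. At most $2M/m+4$ words are involved, and it suffices to take $2q\ln(m+1)/m<\gamma$.

Suppose $|i-j|\ge M$. Using (i), (ii) and Eq.~(\ref{riem}), and summing over all symbol vectors $y,y'$, we get
\begin{align*}
\Pr[d(Z_i,Z_j)^2\le D']&\le e^{\gamma M}e^{-M[\Lambda(\beta)-2\gamma]}\,q^{-2M}\sum_{y,y'}e^{\beta(MD'-|y-y'|^2)}\prod_ka(y_k)a(y'_k)\\
&\le e^{-M[I(D')-4\gamma]} .
\end{align*}
Now suppose $0<|i-j|<M$. For independent uniform symbols, $|Z_i-Z_j|^2$ has mean $M(1-q^{-2})/6\ge M(D'+\lambda)$. It depends on at most $2M$ symbols, each of which changes it by at most $2$. McDiarmid's inequality and (ii) bound the same probability by $e^{-M(\lambda^2/4-\gamma)}$.

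The expected fraction of indices $i$ having some $j\ne i$ with $d(Z_i,Z_j)^2\le D'$ is therefore at most
\[
Ne^{-M[I(D')-4\gamma]}+2Me^{-M(\lambda^2/4-\gamma)}\to0 .\qedhere
\]
\end{proof}

\section{APPLICATIONS}

Our first application compares noise with chaos, whose thresholds were found to be close at small $M$ in Ref.~\cite{jac}. Define
\begin{equation}
\zeta_\beta(y)=\int_0^1e^{-\beta(y-z)^2}dz,\qquad\Lambda_0(\beta)=-\int_0^1\ln\zeta_\beta(y)\,dy,\qquad I_0(D)=\max_{\beta\ge0}[\Lambda_0(\beta)-\beta D].
\end{equation}
The function $I_0$ is the known exponent for approximate matches between independent sequences \cite{dk}. We show that it also governs the global connectivity of the RN.

\begin{theorem}\label{noise}
Let $\epsilon=\sqrt{MD}$, with $0<D<1/6$.

(a) For white noise with a continuous distribution, $S(\epsilon)\to1$ in probability if $\liminf(\ln N)/M>I_0(D)$. The fraction of isolated nodes tends to $1$ in probability if $\limsup(\ln N)/M<I_0(D)$. Moreover,
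\[
-\tfrac12\ln(2\pi eD)\le I_0(D)<I(D).
\]

(b) Consider a Bernoulli signal with finite Kolmogorov--Sinai entropy $h$ per sampling step. If $\liminf(\ln N)/M>\tau h$, then $S(\epsilon)\to1$ in probability, however small $D$ is.
\end{theorem}

\begin{proof}
(a) Let $\pi^0_\beta$ have density $p(y,z)=e^{-\beta(y-z)^2}/\zeta_\beta(y)$ on the unit square. The derivative $\Lambda_0'(\beta)$ is the mean of $(y-z)^2$ under $\pi_\beta^0$, and it decreases from $1/6$ to $0$. At the maximizing $\beta>0$, this mean is $D$ and the relative entropy of $\pi^0_\beta$ to the uniform law is $I_0(D)$.

Repeat the proof of Lemma~\ref{cover} with $v=u$, $r=0$, $\ell=1$ and this density $p$. There are no bad indices, so only the averages $\Sigma_i$ are needed. Their estimate uses only the marginal condition $\int p(y,z)dz=1$. Thus Lemma~\ref{cover} holds with $I_0$ in place of $I$. Since $I_0$ is convex and finite, it is continuous, and Lemma~\ref{merge} gives the first assertion as before.

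For the second, choose $D'\in(D,1/6)$ with $\limsup(\ln N)/M<I_0(D')$, and take the maximizing $\beta$ for $D'$. If $U_j$ uses none of the times of $U_i$, then
\[
\Pr[d(U_i,U_j)^2\le D'\mid U_i]\le e^{\beta D'M}\prod_{k=0}^{M-1}\zeta_\beta(u(i+k\tau)).
\]
By the law of large numbers, the right side is $e^{-M[I_0(D')+o(1)]}$ whp, and it does not depend on $j$. At most $2M$ other vectors share a time with $U_i$. For each of them, McDiarmid's inequality gives a probability of at most $e^{-M(1/6-D')^2/4}$. A union bound and Eq.~(\ref{gc}) show that each given node is isolated whp, uniformly in $i$.

The lower bound on $I_0$ follows from $\zeta_\beta\le\sqrt{\pi/\beta}$ with $\beta=1/(2D)$. Finally, $\Lambda(\beta)-\Lambda_0(\beta)=H(\pi_\beta|\pi^0_\beta)$. For $\beta>0$ this is positive, since equality of the two measures would force $a$, and hence $\zeta_\beta$, to be constant. Taking the maximizer for $I_0(D)$ gives $I_0(D)<I(D)$.

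(b) Record in which of $q$ equal cells $u(t)$ falls. At times $0,\tau,2\tau,\dots$ this gives an ergodic sequence of entropy rate at most $\tau h$. Choose $R$ with $\tau h<R<\liminf(\ln N)/M$. By the Shannon--McMillan theorem, some set of at most $e^{RM}$ strings of length $M$ has probability tending to one. For each of these strings that occurs in the data, put one node carrying it into $L$. Whp, all but $o(N)$ nodes lie within $2/q$ of $L$. Apply Lemma~\ref{merge} with $n=\lceil e^{RM}\rceil$, $q$ large and $\eta$ small.
\end{proof}

Suppose that $(\ln N)/M\to R$ with $\tau h<R<\infty$. Then a chaotic signal forms its giant cluster at $\epsilon=o(\sqrt M)$, whereas noise requires $\epsilon$ of order $\sqrt M$. In this limit the uniform threshold is a common upper bound, and the individual thresholds can be very different.

Our second application locates the threshold of a given series from its degrees. Let $k_0<N$ satisfy $k_0/M\to\infty$, and fix $0<6\eta<\alpha\le1$. For every Bernoulli signal, whp and simultaneously for all $\epsilon$,
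\begin{equation}
\text{at least }\alpha N\text{ nodes have degree}\ge k_0\text{ at threshold }\epsilon\quad\Longrightarrow\quad S(\epsilon+2\eta\sqrt M)\ge1-\eta .\label{degree}
\end{equation}
To prove this, draw $n=\lceil N/k_0\rceil$ nodes at random with replacement. A node of degree at least $k_0$ has a selected neighbour with probability at least $1-e^{-1}>1/2$. Some selection is therefore adjacent to more than $\alpha N/2>3\eta N$ nodes. Since $nM/N\to0$, Lemma~\ref{merge} applies.

Conversely, $S$ cannot be close to $1$ while half the nodes are isolated. Up to $o(\sqrt M)$, the threshold for almost complete connection thus lies between the median distances to the first and the $k_0$th nearest neighbour.

For comparison, consider the rule of a fixed link density \cite{kra}, with $N/M\to\infty$. For distant $i$ and $j$, the quantity $d(V_i,V_j)^2$ has mean $1/6$ and variance $O(1/M)$. By Lemma~\ref{approx}, almost all pairs of nodes then have $d^2=1/6+o(1)$. Any fixed link density in $(0,1)$ therefore selects $\epsilon\sim\sqrt{M/6}$. This is larger by a factor $N^{1/M}$ than the value in Eq.~(\ref{simple}), which already suffices for a giant cluster.

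\section{DISCUSSION AND CONCLUSION}

We have shown that the uniform deviate transformation admits a system-independent recurrence threshold, and we have found its optimal value at large embedding dimension. The threshold depends on $N$ as well as $M$, essentially through $\sqrt M\,N^{-1/M}$. It applies to every Bernoulli signal, and it cannot be lowered even for piecewise linear maps of an interval.

The result is asymptotic, and the value of $M$ at which it becomes accurate depends on the signal. It does not certify the numerical values of Ref.~\cite{jac} for $M\le5$. In fact, no table of that kind can hold for the whole class.

To see this, let $s(t)=c(t)+\theta(t)$ and $\tau=1$. Here $c(t)\in\{0,1\}$ flips at each step with probability $1-p$, and $\theta(t)\in[0,1)$ advances modulo $1$ by independent steps uniform on $(0,p)$. Both chains satisfy Doeblin's condition, so coupling from the past \cite{ft} shows that $s$ is a Bernoulli signal. Fix $M\ge2$ and $N$, and take $p$ small. With probability close to one, $c$ alternates and $\theta$ increases throughout the record.

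Successive values of $\hat u$ then differ alternately by $\pm1/2+O(1/N)$. For nodes of opposite parity, successive components of $x_i-x_j$ differ in absolute value by $1-O(1/N)$, and hence
\[
|x_i-x_j|^2\ge\tfrac12\lfloor M/2\rfloor\,[1-O(1/N)].
\]
For large $N$, no link joins the two halves at any $\epsilon\le0.7$. The signal must therefore be fixed before the limit is taken.

Ergodicity alone is also insufficient. If $c$ alternates exactly and $\theta$ is an irrational rotation, then the alternating mean of the components of $x_i-x_j$ tends uniformly to $\pm1/2$ for nodes of opposite parity. The two halves stay at distance $d\ge1/2-o(1)$, which exceeds $\sqrt{1/6}$. In particular, our theorem makes no claim for attractors made of cyclically visited bands.

Two problems remain open. One is to obtain explicit error bounds at finite $M$ for systems with known rates of mixing. The other is to decide whether Theorem~\ref{main}(a) extends to all mixing signals.

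\end{document}
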